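# Uniqueness of unconditional bases in iterated sums of classical sequence spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which finite direct sums of the spaces $\ell_{p_1}(\ell_{p_2}(\cdots\ell_{p_k}))$, $1\le p_t\le\infty$, have a unique unconditional basis up to permutation. In particular, every space obtained from $c_0,\ell_1,\ell_2$ by finitely many direct sums, $c_0$-sums and $\ell_1$-sums has one. We also prove that unconditional bases split in every direct sum of two essentially incomparable quasi-Banach spaces.

## 1. Introduction

A space has a *unique unconditional basis* if it has an unconditional basis and any two normalized ones are equivalent after a permutation. Scalars are real or complex.

For a word $\mathbf p=(p_1,\dots,p_k)$ in $[1,\infty]$, put
$$W_{\mathbf p}=\ell_{p_1}(\ell_{p_2}(\cdots\ell_{p_k})),$$
where $\ell_\infty$ means $c_0$. Equal neighbouring letters can be merged, and a word without them is *reduced*. Call $\mathbf p$ *admissible* if $p_t\in\{1,\infty\}$ for $t<k$ and $p_k\in\{1,2,\infty\}$.

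**Known results.** Uniqueness is classical for $c_0,\ell_1,\ell_2$ (see [LT]), and Edelstein and Wojtaszczyk [EW] proved it for their direct sums. Bourgain, Casazza, Lindenstrauss and Tzafriri [BCLT] proved it for $c_0(\ell_1)$, $c_0(\ell_2)$, $\ell_1(c_0)$ and $\ell_1(\ell_2)$, and disproved it for $\ell_2(\ell_1)$ and $\ell_2(c_0)$.

They asked whether uniqueness passes to $c_0$-sums and $\ell_1$-sums. As [CK2] explains, the aim was to reach $c_0(\ell_1(c_0(\ell_1)))$ and the other iterates. Casazza and Kalton [CK2] disproved the general principle using Tsirelson's space. Their positive results on $c_0$-sums require a nontrivial lower estimate in the summands, which already fails for $c_0(\ell_1(c_0))$.

To my knowledge, uniqueness was not known for any reduced word of length at least three; see [AA3] for a recent account. Direct sums were studied in [AAW, AA1, AA2]. Albiac, Ansorena and Wojtaszczyk [AAW] list $\ell_1(c_0)\oplus\ell_2$, $c_0(\ell_1)\oplus\ell_2$ and $c_0(\ell_2)\oplus\ell_1(\ell_2)$ among the main open cases.

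**New results.** We settle the problem for words of every length.

**Theorem A.** *Let $X=W_{\mathbf p^1}\oplus\dots\oplus W_{\mathbf p^h}$, with all the words reduced. Then $X$ has a unique unconditional basis if and only if all the words are admissible.*

**Theorem B.** *If the words are admissible, every normalized complemented unconditional basic sequence in $X$ is equivalent to a subfamily of the canonical basis. The constant depends only on $X$, the unconditional constant and the norm of the projection.*

The next result concerns arbitrary summands. Following [G], call $X$ and $Y$ *essentially incomparable* if $I-ST$ is Fredholm for all operators $T:X\to Y$ and $S:Y\to X$.

**Theorem C.** *Let $X,Y$ be quasi-Banach spaces. Suppose that they are essentially incomparable, or that every operator $X\to Y$ is strictly singular. Then every unconditional basis of $X\oplus Y$ can be partitioned into two parts spanning spaces isomorphic to $X$ and $Y$.*

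Wojtaszczyk [W1] proved this for Banach spaces when every operator $X\to Y$ is compact. Further decomposition theorems for Banach lattices are in [CKT]. Theorem C contains the main theorem of [AAW], whose hypotheses imply strict singularity.

**Corollary D.**

(a) *If a quasi-Banach space $X$ has a unique unconditional basis, so do $X\oplus\ell_2$, $X\oplus\ell_1$ and $X\oplus c_0$.*

(b) *If a Banach space $Y$ has a unique unconditional basis, so does $H_p(\mathbb T^d)\oplus Y$ for $0<p<1$ and $d\in\mathbb N$.*

Part (a) fully answers the $\ell_2$ half of Question 1.2 of [AAW]. I do not settle whether uniqueness passes to all direct sums.

**Method.** We first show that a fixed proportion of a complemented sequence, with respect to any prescribed probability, has the required form (Section 3). Minimax and a graph argument then recover the whole sequence (Section 4). The square-function reduction is standard (cf. [CK1]), and our clusters are related to the tempered sequences of [CK2]. The lower estimate needed there is replaced by a second-moment "planting" argument of the kind used in random graph theory. Section 6, on Theorem C, is independent of the rest.

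## 2. Trees and models

A *sequence space* $U$ on a countable set $N$ is a Banach space whose unit vectors $(e_n)_{n\in N}$ form a normalized 1-unconditional basis. We write $U|M$ for its restriction to $M\subset N$, and $\|\cdot\|_*$ for the dual norm. A prime on an exponent or word denotes conjugate exponents.

A *$\mathbf p$-space* is a sequence space whose basis is isometrically a subfamily of the basis of $W_{\mathbf p}$. Equivalently, $N$ is the set of leaves of a rooted tree with levels $0,\dots,k$, and the norm at a node of level $t-1$ is the $\ell_{p_t}$-norm of the norms at its children. We identify a node with the set of leaves below it. Three facts will be used freely:

- If $\mathbf q$ is a subsequence of $\mathbf p$, every $\mathbf q$-space is a $\mathbf p$-space.
- An $\ell_{p_1}$-sum of $\mathbf p$-spaces is a $\mathbf p$-space.
- The dual of a finite-dimensional $\mathbf p$-space is a $\mathbf p'$-space.

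Two norms on the same coordinates are *$C$-equivalent* if their ratio lies in $[1/C,C]$. We say that $U$ *factors diagonally* through $Y$ with constant $C$ if there are $A:U\to Y$ and $B:Y\to U$ with $\|A\|,\|B\|\le C$ and $|e_n^*(BAe_n)|\ge1$ for all $n$.

**Proposition 1.** *Let $\mathbf p$ be admissible of length $k$. If $U$ factors diagonally through $W_{\mathbf p}$ with constant $C$, then $U$ is $C'$-equivalent to a $\mathbf p$-space, where $C'=C'(k,C)$.*

The proof occupies Sections 2–4.

### Models

Let $N$ be finite. Consider the following data:

- a finite forest, with roots $\omega$ at level $0$ and all leaves at level $k$;
- strictly positive probabilities $\mu_n$ $(n\in N)$ on the leaves, such that $P(\omega)=\mu_n(\omega)$ does not depend on $n$;
- pairwise disjoint sets of leaves $\Gamma_n$ $(n\in N)$.

Put $g_n(v)=\mu_n(\Gamma_n\mid v)$. Let $\mu(v)$ and $\mu(v|u)$ be the vectors $(\mu_n(v))_n$ and $(\mu_n(v|u))_n$. Operations on vectors are coordinatewise.

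For a leaf $\lambda$, set $F_\lambda(a)=|a_n|$ if $\lambda\in\Gamma_n$, and $F_\lambda(a)=0$ if there is no such $n$. For $u$ at level $t-1$, set
$$F_u(a)=\Big\|\Big(F_v\big(\mu(v|u)^{1/p_t}a\big)\Big)_{v\text{ child of }u}\Big\|_{p_t}.$$
Define $H_u$ in the same way using $\mathbf p'$. The seminorms $F_v,H_v$ are monotone in $|a|$ and depend only on the coordinates with $g_n(v)>0$.

These data form a *$\delta$-model of type $\mathbf p$* for $U$ if, for all $n,a,b$,
$$\mu_n(\Gamma_n)\ge\delta,\qquad \sum_\omega P(\omega)F_\omega(a)\le\frac{\|a\|}{\delta},\qquad \sum_\omega P(\omega)H_\omega(b)\le\frac{\|b\|_*}{\delta}.$$
They then also form a $\delta$-model of type $\mathbf p'$ for $U^*$.

If $\tau_v>0$ and $\sum_v\tau_v\le1$, where $v$ runs over the children of $u$, Hölder's inequality gives
$$F_u(a)\ge\sum_v\tau_v\,F_v\big((\mu(v|u)/\tau_v)^{1/p_t}a\big).\tag{2.1}$$
Iterating with $\tau_v=\mu_n(v|u)$ gives
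$$F_v(a)\ge|a_n|\,g_n(v).\tag{2.2}$$
Both inequalities also hold for $H$, with conjugate exponents.

Every $\delta$-model satisfies
$$\sum_\omega P(\omega)F_\omega(a)\ge\delta^3\|a\|.\tag{2.3}$$
Indeed, let $\|a\|=\|b\|_*=\sum|a_nb_n|=1$ and put $\zeta(\omega)=\sum|a_nb_n|g_n(\omega)\le1$. Repeated use of Hölder's inequality gives $\zeta(\omega)\le F_\omega(a)H_\omega(b)$. Hence $\delta\le\mathbb E\zeta\le\mathbb E\sqrt\zeta\le(\delta^{-1}\mathbb EF_\omega(a))^{1/2}$.

**Lemma 2.** *Under the hypotheses of Proposition 1, suppose that $N$ is finite. Let $\tilde{\mathbf p}=\mathbf p$ if $p_k=2$, and $\tilde{\mathbf p}=(\mathbf p,2)$ otherwise. Then $U$ has a $\delta$-model of type $\tilde{\mathbf p}$, with $\delta=\delta(C)$.*

*Proof.* In the $\tilde{\mathbf p}$-space $W_{\mathbf p}(\ell_2(N))$ and its dual, put $x_n=|Ae_n|\otimes e_n$ and $y_n=|B^*e_n^*|\otimes e_n$. Then $\langle x_n,y_n\rangle\ge1$. Khintchine's inequality gives, pointwise,
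$$\Big(\sum|a_nAe_n|^2\Big)^{1/2}\le2\,\mathbb E\Big|\sum\pm a_nAe_n\Big|,$$
and similarly for $B^*$. Restrict to a finite subtree on which all the pairings are at least $1/2$, and rescale the $y_n$. With $C_1=4C$ we obtain
$$\langle x_n,y_n\rangle=1,\qquad\Big\|\sum a_nx_n\Big\|\le C_1\|a\|,\qquad\Big\|\sum b_ny_n\Big\|_*\le C_1\|b\|_*.$$

Let $\mu_n$ be the average of the probability $x_ny_n$ and the uniform probability on the leaves. Writing $\lambda_t$ for the level-$t$ ancestor of $\lambda$, put
$$\xi_n(\lambda)=\prod_t\mu_n(\lambda_t|\lambda_{t-1})^{1/\tilde p_t},\qquad \eta_n(\lambda)=\prod_t\mu_n(\lambda_t|\lambda_{t-1})^{1/\tilde p_t'}.$$
Then $\|\xi_n\|=\|\eta_n\|_*=1$. Let $\Gamma_n=\{\xi_n\le4C_1x_n,\ \eta_n\le4C_1y_n\}$. These sets are disjoint because the $x_n$ are.

The $x_ny_n$-measure of $\{\xi_n>4C_1x_n\}$ is at most $\langle\xi_n,y_n\rangle/(4C_1)\le1/4$. The same bound holds for $\{\eta_n>4C_1y_n\}$, so $\mu_n(\Gamma_n)\ge1/4$. At the root, $F_\omega(a)=\|\sum a_n\xi_n1_{\Gamma_n}\|\le4C_1^2\|a\|$, and similarly for $H_\omega$. ∎

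## 3. Finding a large subset

**Proposition 3.** *Let $\mathbf p$ be admissible with $p_k=2$, and let $U$ have a $\delta$-model of type $\mathbf p$. There is $c=c(k,\delta)>0$ such that, for every probability $\pi$ on $N$, some $M\subset N$ has $\pi(M)\ge c$ and $U|M$ is $c^{-1}$-equivalent to a $\mathbf p$-space.*

We use induction on $k$. We may assume that $\pi$ is strictly positive.

### Step 1. Separating the scales

Put
$$\mathbb P(n,\lambda)=\pi(n)\mu_n(\lambda),\qquad\sigma=\sum_n\pi(n)\mu_n,\qquad\rho(n,v)=\frac{\mu_n(v)}{\sigma(v)},$$
$$r_t(n,\lambda)=\frac{\rho(n,\lambda_t)}{\rho(n,\lambda_{t-1})}=\frac{\mu_n(\lambda_t|\lambda_{t-1})}{\sigma(\lambda_t|\lambda_{t-1})}.$$
Note that $\rho(n,\omega)=1$ at each root.

Let $\theta=\delta/(6(k+1)2^k)$. Given $L\ge1$, put $\Lambda=L^k$ and choose an integer $m$ with
$$\frac{\sqrt m\,\theta^3}{11\Lambda^2}>\frac{\Lambda^2}{\theta\delta^2}+2.\tag{3.1}$$
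Then put $\gamma=1/(e\,m!)$ and $L^+=L+2m^2/\gamma^2$. Define $L_0=2k/\delta$ and $L_{i+1}=L_i^+$.

For each $t$ we have $\mathbb P(r_t<1/L_0)\le1/L_0$. So, with probability at least $\delta/2$, we have $\lambda\in\Gamma_n$ and all $r_t\ge1/L_0$. The $k$ numbers $r_t$ always miss one of the $k+1$ intervals $(L_i,L_{i+1}]$, $0\le i\le k$.

By pigeonholing, we can therefore shrink the sets $\Gamma_n$ and choose $L\in\{L_0,\dots,L_k\}$ and a set of *active* levels with the following properties. We have $\sum_n\pi(n)\mu_n(\Gamma_n)\ge3\theta$, and for $\lambda\in\Gamma_n$,
$$r_t>L^+\ \text{ if $t$ is active},\qquad L^{-1}\le r_t\le L\ \text{ otherwise}.\tag{3.2}$$
From now on $F,H,g$ refer to the smaller sets, and $\Lambda,m,\gamma$ to this $L$. The two upper estimates of the model still hold. Whenever $g_n(v)>0$, (3.2) holds along the path to $v$. The set $M_0=\{n:\mu_n(\Gamma_n)\ge\theta\}$ has $\pi(M_0)\ge2\theta$.

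### Step 2. The easy cases

Suppose that no level $t<k$ is active; this covers $k=1$. For $z$ at level $k-1$, we have $F_z(a)=(\sum|a_n|^2g_n(z))^{1/2}$. Apply (2.1) with the conditional probabilities of $\sigma$, then Minkowski's inequality and (3.2). For $a$ supported on $M_0$ this gives
$$\frac{\|a\|}\delta\ge\frac1\Lambda\sum_z\sigma(z)F_z(a)\ge\frac1\Lambda\Big\|\Big(a_n\sum_z\sigma(z)g_n(z)\Big)_n\Big\|_2\ge\frac{\theta}{\Lambda^2}\|a\|_2.$$
The same holds in $U^*$. So $U|M_0$ is equivalent to $\ell_2(M_0)$, which is a $\mathbf p$-space.

Otherwise, by duality, we may assume that the first active level has exponent $1$. Let $s<k$ be the last active level such that all active levels up to $s$ have exponent $1$. When $g_n(v)>0$, we have $\prod_{t\le s}r_t^{1/p_t}\ge\rho(n,v)/\Lambda$. Hence (2.1), applied with $\sigma$, gives
$$\sum_{v\text{ at level }s}F_v(\mu(v)a)\le\frac\Lambda\delta\|a\|.\tag{3.3}$$
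If no later level is active, (3.3) also holds at level $k$. There its left side is $\sum|a_n|\mu_n(\Gamma_n)$. Thus $U|M_0$ is equivalent to $\ell_1(M_0)$, and again we are done.

We may therefore assume that there is a next active level $s'>s$. By the choice of $s$, we have $p_{s'}\ge2$. In the rest of this section, $v,w$ are nodes of level $s$ and $u$ is a node of level $s-1$.

We need two dual estimates:
$$\sum_u\sigma(u)\max_{v\text{ child of }u}H_v(b)\le\frac\Lambda\delta\|b\|_*,\tag{3.4}$$
$$\sum_{v:\,g_{n'}(v)>0}\mu_{n'}(v)H_v(b)\le\frac{\Lambda^2}\delta\|b\|_*\qquad(n'\in N).\tag{3.5}$$
For (3.4), use (2.1) with $\sigma$, together with $r_t\ge1/L$ and $p_s'=\infty$. For (3.5), use (2.1) with $\mu_{n'}$. Only the levels $t\le s$ with $p_t=\infty$ contribute a multiplier. These levels are inactive, so each multiplier is at least $L^{-2}$.

### Step 3. A four-cycle estimate

The set $R_0=\{(n,v):g_n(v)\ge\theta\}$ has $\mathbb P(R_0)\ge2\theta$. Fix any $R\subset R_0$ with $\mathbb P(R)\ge\theta$, and put $\varphi=\rho1_R$. Then
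$$\sum_n\pi(n)\varphi(n,v)\le1,\qquad\sum_v\sigma(v)\varphi(n,v)\le1.\tag{3.6}$$
For a quadruple $(n,n',v,w)$, write
$$\alpha=\varphi(n,v),\quad\beta=\varphi(n,w),\quad\alpha'=\varphi(n',v),\quad\beta'=\varphi(n',w),$$
$$J=\alpha\beta\min(\alpha',\beta')\,1_{\{\alpha\le\beta\le\beta'\}}.$$
Let $\Theta$ be the integral of $J$ with respect to $\pi\times\pi\times\sigma\times\sigma$.

**Lemma 4.** $\Theta\ge\theta^2/(4m)$.

*Proof.* Suppose not. We construct a random functional that violates (3.4).

*The functional.* Let
$$S_v=\{(n,x):0<x<\pi(n)\varphi(n,v)\}\subset N\times(0,\infty).$$
Its measure $|S_v|$ is at most $1$. In this proof we omit all $v$ with $S_v=\emptyset$. Enlarge $S_v$ to a set $S_v^+$ of measure $1$ by adding a new interval used by no other node. Let $\Pi$ be a Poisson process of unit intensity on $\bigcup_vS_v^+$. A point $(n,x)$ has *label* $n$, and points of the added intervals are unlabelled.

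If $\Pi$ meets $S_w$, let $n(w)$ be a label occurring in $\Pi\cap S_w$ that maximizes $\varphi(\cdot,w)$. Break ties by a fixed order. Put
$$b_n=\sum_{w:\,n(w)=n}\mu_n(w)\in[0,1].$$
By (2.2), $\sum|a_n|b_n\le\theta^{-1}\sum_wF_w(\mu(w)a)$. So (3.3) gives $\|b\|_*\le\Lambda/(\theta\delta)$. By (3.4), for every realization of $\Pi$,
$$\sum_u\sigma(u)\max_{v\text{ child of }u}H_v(b)\le\frac{\Lambda^2}{\theta\delta^2}.\tag{3.7}$$

*Conditioning.* Let $E_v$ be the event that $\Pi$ has exactly $m$ points in $S_v^+$. It has probability $\gamma$. Write $\mathbb E_v$ for expectation given $E_v$. Given $E_v$, these points, listed in random order, are independent and uniform on $S_v^+$, and independent of the rest of $\Pi$. The $i$th label $n_i$ equals $n$ with probability $\pi(n)\varphi(n,v)$. Terms belonging to unlabelled points are read as zero below.

Let $z$ run over the nodes of level $s'-1$ below or equal to $v$, and let $y$ run over the children of $z$. Put $\psi_i(y)=\mu_{n_i}(y|z)g_{n_i}(y)$. Apply (2.1) with $\tau_y=m^{-1}\sum_i\mu_{n_i}(y|z)$, and then (2.2). Since $p_{s'}\ge2$,
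$$H_z(b)\ge m^{-1/2}\sum_y\max_i b_{n_i}\psi_i(y).$$
The levels strictly between $s$ and $s'$ are inactive. Hence $H_v(b)\ge\Lambda^{-1}\sum_z\sigma(z|v)H_z(b)$, and each labelled point satisfies $\sum_{z,y}\sigma(z|v)\psi_i(y)\ge\theta/\Lambda$. Bounding the maximum below by the sum minus the pairwise overlaps gives
$$\bar H_v:=\min(H_v(b),m)\ge\frac{\theta}{\Lambda^2\sqrt m}\sum_ib_{n_i}-\frac\Delta\Lambda,\tag{3.8}$$
where
$$\Delta=\sum_{i\ne j}\sum_{z,y}\sigma(z|v)\,\psi_j(y)\,1_{\{\psi_i(y)>0\}}.$$
The truncation at $m$ is harmless because the right side of (3.8) is at most $m$.

By (3.2),
$$\mathbb E_v\psi_j(y)\le\Lambda\sum_n\pi(n)\rho(n,z)\mu_n(y|z)=\Lambda\,\sigma(y|z).$$
Since $s'$ is active, $\sum_{y:\psi_i(y)>0}\sigma(y|z)\le1/L^+$ for each $z$. By independence, $\mathbb E_v\Delta/\Lambda\le m^2/L^+\le1$.

*The coefficients $b_{n_i}$.* Suppose that $n_1=n$ and $\varphi(n,v)\le\varphi(n,w)$. Then the first point lies in $S_w$. Moreover $n(w)=n$, provided no other point of $\Pi$ lies in
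$$T=\{(n',x)\in S_w:\varphi(n',w)\ge\varphi(n,w)\}.$$
Treating $T\setminus S_v$ and $T\cap S_v$ separately, we see that this has conditional probability at least $e^{-1}(1-m|T\cap S_v|)$. Also
$$|T\cap S_v|=\sum_{n'}\pi(n')\min(\alpha',\beta')1_{\{\beta\le\beta'\}}.$$
By symmetry in $v,w$ and Cauchy–Schwarz, the integral of $\alpha\beta1_{\{\alpha\le\beta\}}$ is at least $\theta^2/2$. Therefore
$$\sum_v\sigma(v)\,\mathbb E_vb_{n_1}\ge e^{-1}(\theta^2/2-m\Theta)\ge\theta^2/11.$$
With (3.8), this yields
$$\sum_v\sigma(v)\,\mathbb E_v\bar H_v\ge\frac{\sqrt m\,\theta^3}{11\Lambda^2}-1.\tag{3.9}$$

*Removing the conditioning.* Let $o=|S_v^+\cap S_w^+|$. Either $\Pi$ meets this intersection, or $E_w$ requires exactly $m$ points in $S_w^+\setminus S_v^+$. Since $e^{-x}x^m$ increases on $[0,1]$, we get $\Pr(E_v\cap E_w)\le o+\gamma^2$.

Fix $u$ and let $v,w$ run over its children. Since $s$ is active, each $v$ satisfies
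$$\sum_w\sigma(w|u)\,|S_v^+\cap S_w^+|\le\sigma(v|u)+\sum_{n:(n,v)\in R}\pi(n)\rho(n,u)\le\frac2{L^+}.$$
Thus $Z_u=\gamma^{-1}\sum_v\sigma(v|u)1_{E_v}$ has mean at most $1$ and variance at most $2/(\gamma^2L^+)\le m^{-2}$. Consequently
$$\sum_v\sigma(v|u)\,\mathbb E_v\bar H_v\le\mathbb E\big[Z_u\max_v\bar H_v\big]\le\mathbb E\max_vH_v(b)+1.$$
Average over $u$ and use (3.7). Together with (3.9), this contradicts (3.1). ∎

### Step 4. Extracting a cluster

Put $\kappa=24m/\theta^2$, so that $\Theta\ge6/\kappa$. By (3.6), the product of any three of $\alpha,\beta,\alpha',\beta'$ has integral at most $1$. On the three regions
$$\alpha<\beta'/\kappa,\qquad\alpha'<\beta'/\kappa,\qquad\alpha'>\kappa\beta',$$
the function $J$ is at most $\beta\alpha'\beta'/\kappa$, $\alpha\beta\beta'/\kappa$ and $\alpha\beta\alpha'/\kappa$, respectively. So the remaining region contributes at least $3/\kappa$ to $\Theta$.

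Now $J\le\alpha\beta'^2$, and $\beta'$ has integral at most $1$. We can therefore fix $(n',w)$, with $t=\varphi(n',w)>0$, such that
$$\sum_{n\in D_0}\pi(n)\mu_n(Q_n)\ge\frac3{\kappa t},$$
where
$$D_0=\{n:t/\kappa\le\varphi(n,w)\le t\},\qquad Q=\{v:t/\kappa\le\varphi(n',v)\le\kappa t\},$$
$$Q_n=\{v\in Q:t/\kappa\le\varphi(n,v)\le t\}.$$
By (3.6), both $\pi(D_0)$ and $\sigma(Q)$ are at most $\kappa/t$.

Put $K=\kappa^2$ and $D=\{n\in D_0:\mu_n(Q_n)\ge1/K\}$. Then $\pi(D)\ge2/(\kappa t)$. We have obtained a *cluster*, with these properties:

1. $D\ne\emptyset$ and $\sigma(Q)\le K\pi(D)$.
2. $(n',v)\in R$ for all $v\in Q$.
3. For $n\in D$ we have $\mu_n(Q_n)\ge1/K$. For $v\in Q_n$ we have $(n,v)\in R$ and $K^{-1}\le\mu_n(v)/\mu_{n'}(v)\le K$.

### Step 5. Induction

Start with $R=R_0$. Extract a cluster, and delete from $R$ all pairs with $n\in D$ or $v\in Q$. This removes mass at most $(K+1)\pi(D)$. Repeat while $\mathbb P(R)\ge\theta$. We obtain disjoint sets $D^j$ and disjoint sets $Q^j$ with $\sum_j\pi(D^j)\ge\theta/(K+1)$.

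Each cluster gives a model of type $(p_{s+1},\dots,p_k)$ for $U|D$. Its roots are the level-$s$ nodes. Its probabilities are $\mu_{n'}(\lambda_s)\mu_n(\lambda|\lambda_s)$. Its $n$th distinguished set is the part of $\Gamma_n$ below $Q_n$, which has measure at least $\theta/K^2$. The average of its $F$-seminorms at $a$ is at most
$$K\sum_{v\in Q}F_v(\mu(v)a).$$
By (3.3) and (3.5), it is a $\delta'$-model with $\delta'=\theta\delta/(K\Lambda)^2$.

Apply (2.3) to each of these models. Since the $Q^j$ are disjoint,
$$\delta'^3\sum_j\|a1_{D^j}\|\le K\sum_vF_v(\mu(v)a)\le\frac{K\Lambda}\delta\|a\|.$$
So $U|\bigcup_jD^j$ is equivalent to the $\ell_1$-sum of the spaces $U|D^j$.

Apply the induction hypothesis to each $D^j$ with the probability $\pi(\cdot\,|D^j)$, and let $M$ be the union of the resulting sets. Then $\pi(M)$ is bounded below, and $U|M$ is equivalent to a $(p_s,\dots,p_k)$-space. All constants depend only on $k$ and $\delta$. This proves Proposition 3. ∎

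## 4. From large subsets to the whole basis

**Proposition 5.** *Let $\mathbf p$ be admissible and $N$ finite. Suppose that a random subset $N_\omega\subset N$ contains each $n$ with probability at least $\delta$, and that every $U|N_\omega$ is $C$-equivalent to a $\mathbf p$-space. Then $U$ is $C'(k,C,\delta)$-equivalent to a $\mathbf p$-space.*

*Proof.* We may take the probability space finite, and we use induction on $k$. If $k=1$, then $\delta\|a\|\le\mathbb E\|a1_{N_\omega}\|\le C\|a\|_{p_1}$. The same argument in $U^*$ gives the lower estimate.

Let $k\ge2$. By duality and merging, we may assume $p_1=1$ and $p_2\ge2$. Let $\mathcal T_\omega$ be the tree on $N_\omega$. Let $V$ be the disjoint union of the first levels of these trees. Give a node of $\mathcal T_\omega$ the weight $\Pr(\omega)$, and write $|\cdot|$ for total weight.

*Comparing two trees.* Fix $v\in V$ and $\omega'$. Join a child of $v$ to a first-level node of $\mathcal T_{\omega'}$ when they intersect. A matching of size $j$ gives $j$ unit vectors whose sum has norm between $j/C$ and $C\sqrt j$. Hence $j\le d:=C^4$.

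The endpoints of a maximal matching form a set $E(v,\omega')$ of children of $v$ and a set $R(v,\omega')$ of first-level nodes of $\mathcal T_{\omega'}$. Each has at most $d$ members, and together their members cover $v\cap N_{\omega'}$.

Call a child of $v$ *exceptional* if it belongs to $E(v,\omega')$ with probability greater than $\delta/8$. Each $v$ has at most $8d/\delta$ exceptional children. Let $N_1$ consist of those $n$ that lie in an exceptional node of $\mathcal T_\omega$ with probability at least $\delta/2$.

On the union of the exceptional nodes of $\mathcal T_\omega$, the norm is uniformly equivalent to that of a $(1,p_3,\dots,p_k)$-space. By induction, $U|N_1$ is equivalent to such a space, and hence to a $\mathbf p$-space.

*A graph.* For $n\in N_2=N\setminus N_1$, let $V_n$ be the set of $v\in V$ such that $n$ lies in a non-exceptional child of $v$. Then $\delta/2\le|V_n|\le1$.

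Declare first-level nodes $v\in\mathcal T_\omega$ and $w\in\mathcal T_{\omega'}$ adjacent if $w\in R(v,\omega')$ and $v\in R(w,\omega)$. Loops are allowed. Every neighbourhood has weight at most $d$.

For $v\in V_n$, the nodes $w\in V_n$ failing the first condition have weight at most $\delta/8$. Indeed, for each such $w$, the child of $v$ containing $n$ belongs to $E(v,\omega')$. By symmetry, the adjacent ordered pairs in $V_n\times V_n$ have product weight at least
$$|V_n|^2-\tfrac\delta4|V_n|\ge4\varepsilon,\qquad\varepsilon=\delta^2/32.$$

*Greedy deletion.* Suppose some nonempty $Q\subset V$ has $|Q|\le1$, and each of its vertices has neighbours of weight at least $\varepsilon$ in $Q$. Record $Q$ and delete all edges inside it. Repeat as long as possible, obtaining $Q_1,Q_2,\dots$. Each vertex lies in at most $d/\varepsilon$ of these sets.

In the final graph, $V_n$ can be emptied by successively removing vertices whose remaining neighbours in $V_n$ weigh less than $\varepsilon$. So the surviving adjacent ordered pairs in $V_n$ weigh at most $2\varepsilon$. It follows that
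$$\sum_j|V_n\cap Q_j|^2\ge2\varepsilon,\qquad\sum_j|V_n\cap Q_j|\le d/\varepsilon.$$
Choose $j(n)$ with $|V_n\cap Q_{j(n)}|\ge\eta:=2\varepsilon^2/d$, and put $D_j=\{n\in N_2:j(n)=j\}$.

Select $v\in Q_j$ with probability $|v|$, and select the empty set with the remaining probability. The random set $v\cap D_j$ contains each point of $D_j$ with probability at least $\eta$. By induction, the spaces $U|D_j$ are uniformly equivalent to $(p_2,\dots,p_k)$-spaces. Moreover,
$$\eta\sum_j\|a1_{D_j}\|\le\sum_j\sum_{v\in Q_j}|v|\,\|a1_v\|\le\frac d\varepsilon\sum_{v\in V}|v|\,\|a1_v\|\le\frac{dC^2}\varepsilon\|a\|.$$
Thus $U|N_2$ is equivalent to a $\mathbf p$-space. Taking the $\ell_1$-sum with $U|N_1$ completes the proof. ∎

**Proof of Proposition 1.** First let $N$ be finite. By Lemma 2, Proposition 3 and the minimax theorem, there is a random subset satisfying the hypotheses of Proposition 5 for $\tilde{\mathbf p}$. So $U$ is equivalent to a $\tilde{\mathbf p}$-space, with a constant depending only on $k$ and $C$.

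For infinite $N$, apply this to finite sets increasing to $N$. A tree of fixed height is a finite chain of equivalence relations on its leaves. Along a subsequence these relations converge pointwise, and the limit tree gives the same estimate.

It remains to remove the final $2$ when $p_k\ne2$. Each family of $d$ sibling leaves gives a diagonal factorization of $\ell_2^d$ through $W_{\mathbf p}$, with a uniform constant. The resulting operator on $\ell_2^d$ has norm at most some $C_2$ and trace norm at least $d$. So at least $d/(2C_2)$ of its singular values are at least $1/2$. Hence the identity of a Hilbert space of at least that dimension factors uniformly through $W_{\mathbf p}$.

By [CK2, Proposition 2.4 and Corollary 2.5], if a Banach space $Y$ does not contain the spaces $\ell_2^n$ uniformly complemented, neither do $\ell_1(Y)$ and $c_0(Y)$. Iterating, $W_{\mathbf p}$ does not, so $d$ is bounded in terms of $k$ and $C$. We may therefore replace the final exponent $2$ by $p_k$ and merge the last two levels. ∎

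## 5. Proofs of Theorems A and B

**Proof of Theorem B.** Renorm the span as a sequence space $U$. Its identity is a sum of $h$ operators, the $i$th factoring through $W_{\mathbf p^i}$. Partition $N$ into sets $N_i$ on which the $i$th operator has diagonal entries of modulus at least $1/h$. By Proposition 1, each $U|N_i$ is equivalent to a $\mathbf p^i$-space. ∎

For uniqueness we also need the reverse inclusion. In any finite colouring of $\mathbb N^k$, one colour contains the leaves of a subtree that branches infinitely at every internal node; this follows by induction on $k$. Consequently:

$(*)$ *If $W_{\mathbf q}$ factors diagonally through a finite direct sum, it factors diagonally through one summand.*

**Lemma 6.** *If $W=W_{\mathbf q}$ factors diagonally through a $\mathbf p$-space $Y$, then the basis of $Y$ contains an isometric copy of the basis of $W$.*

*Proof.* Take $\mathbf q$ reduced and use induction on the height of $Y$. Height zero, meaning $\dim Y=1$, cannot occur, since a rank-one operator has summable diagonal. Write $Y=(\sum_jY_j)_{p_1}$.

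Suppose first that $q_1\ne p_1$. We claim that $W$ factors diagonally through some $Y_j$.

Let $T$ map an $\ell_a$-sum into an $\ell_b$-sum, where $a>b$. The compression of $T$ to the summands of index greater than $J$, on both sides, tends to zero in norm. Otherwise there would be disjoint finite intervals on which the compressions have norm greater than some $\epsilon>0$. Averaging over signs on $m$ of these intervals would give $\|T\|\ge\epsilon m^{1/b-1/a}$ for every $m$.

Apply this to $A$ or to $B$, as appropriate. A tail of $W$, which is a copy of $W$, then factors diagonally through $Y_1\oplus\dots\oplus Y_J$. The claim follows from $(*)$, and induction finishes this case.

Now let $q_1=p_1$, and write $W=\ell_{q_1}(W')$, where $W'$ may be the scalar field. If infinitely many $Y_j$ contain the basis of $W'$, we are done. Otherwise choose $J$ so that no $Y_j$ with $j>J$ contains it.

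Then $W'$ does not factor diagonally through $(\sum_{j>J}Y_j)_{p_1}$. If $W'$ is the scalar field, this is because that sum is zero. Otherwise it follows from the claim and induction, since $q_2\ne p_1$. So $W$ does not factor diagonally through that sum either. By $(*)$, it factors diagonally through one of $Y_1,\dots,Y_J$, and induction applies. ∎

**Proof of Theorem A: sufficiency.** Let $(u_n)$ be a normalized unconditional basis of $X$. By Theorem B, it is equivalent to a subfamily of the canonical basis. By $(*)$ and Lemma 6, it contains a copy of the basis of each $W_{\mathbf p^i}$.

These copies can be made disjoint. Their last-level fibres form a countable family of infinite sets, and we shrink these to pairwise disjoint infinite sets.

So each of the two bases is equivalent to a subfamily of the other. The Cantor–Bernstein bijection agrees with one embedding on part of the index set and with the inverse of the other on the rest. By unconditionality it is an equivalence. (This observation is due to Mityagin; see [CK2].)

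**Necessity.** Suppose that a summand $W=W_{\mathbf p}$ has a reduced, inadmissible word. Then there are $1<p<\infty$ and $q\ne p$ such that the spaces $\ell_p^j(\ell_q^n)$ are uniformly complemented in $W$. If a non-final letter lies in $(1,\infty)$, use it and its successor. Otherwise use $p=p_k$, $q=2$ and the Rademacher projection.

Suppose $q<p$. Let $V_{m,n}$ be the $n$-dimensional sequence space with norm
$$\max\big(\|a\|_p,\ m^{1/p-1/q}\|a\|_q\big).$$
Take independent events $A_1,\dots,A_n$ of probability $1/m$ in a finite probability space. Rosenthal's inequality [R] states that, for $r>1$ and independent $f_i\ge0$,
$$\Big\|\sum f_i\Big\|_r\le C_r\max\Big(\sum\|f_i\|_1,\ \Big(\sum\|f_i\|_r^r\Big)^{1/r}\Big).$$
With $r=p/q$, it shows that $a\mapsto(m^{1/p}a_i1_{A_i})_i$ is uniformly bounded from $V_{m,n}$ into $L_p(\ell_q^n)$.

A left inverse is $(f_i)\mapsto(m^{1/p'}\int_{A_i}f_i)_i$. By Hölder's inequality, the two terms in the norm of the image are at most $(\sum\|f_i\|_p^p)^{1/p}$ and $(\sum\|f_i\|_q^q)^{1/q}$. So the left inverse is a contraction.

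If $q>p$, define $V_{m,n}$ as the dual of the space constructed for $(p',q')$. In both cases the $V_{m,n}$ are uniformly complemented in $W$. Sums of $m$ and of $m^2$ unit vectors in $V_{m,n}$ have norms $m^{1/p}$ and $m^{1/p+1/q}$.

Choose $n=n(m)$ so large that any $n$ canonical basis vectors of $X$ include $m^2$ that form an isometric $\ell_r^{m^2}$-basis for some $r$. This is possible because a tree of bounded height with enough leaves has a node with $m^2$ children. For such vectors the second of the two norms is the square of the first. Since $q\ne p$, the bases of the spaces $V_{m,n(m)}$ are not uniformly equivalent to subfamilies of the canonical basis.

Let $E$ be the $\ell_{p_1}$-sum of these spaces, each repeated infinitely often. Then $E\simeq E\oplus E$, and $E$ is complemented in $\ell_{p_1}(W)\simeq W$. Hence $X\simeq X\oplus E$, and the natural basis of $X\oplus E$ is not equivalent to any permutation of the canonical basis of $X$. ∎

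## 6. Splitting unconditional bases

Let $Z=X\oplus Y$ have an unconditional basis, and give $Z$ an equivalent $r$-norm for some $0<r\le1$. Bounded diagonal multipliers are bounded operators on $Z$. Let $D_A$ be the coordinate projection onto the span $Z_A$ of $A\subset\mathbb N$. Let $P$ be the projection onto $X$ along $Y$.

Since $Z^*$ separates points, finite-dimensional subspaces are complemented. So the Fredholm operators are exactly those invertible modulo finite rank. The usual Neumann series proof shows that they form an open set on which the index is locally constant. Put
$$\mathcal J=\{K: I-TK\text{ is Fredholm for every }T\}.$$
This is the preimage of the Jacobson radical of the operator algebra modulo finite rank. It is a two-sided ideal, and it is closed by the Neumann series. For $K\in\mathcal J$, the path $I+tK$ shows that $I+K$ has index zero. Write $\equiv$ for congruence modulo $\mathcal J$.

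In any unital ring, $1-ab$ is invertible exactly when $1-ba$ is. Thus essential incomparability is symmetric, and it implies that $PT(I-P)$ and $(I-P)TP$ belong to $\mathcal J$. In that case
$$PT\equiv TP\quad\text{for every operator $T$ on }Z.\tag{6.1}$$

### Proof of Theorem C

**Step 0. Strict singularity implies essential incomparability.** It suffices to show that $I-K$ is Fredholm for every strictly singular $K$ on $Z$.

Each $R_t=I-tK$, $0\le t\le1$, is bounded below on some tail of the basis. Otherwise $\|R_tx_j\|$ would decrease rapidly along a normalized block sequence, and $K$ would be an isomorphism on its span.

The set of $t$ for which $R_t$ is Fredholm is open and contains $0$. We show that it is closed. Let $t_0$ be a limit point, and let $R_{t_0}$ be bounded below on the tail $V$. Given $\epsilon\in(0,1)$, choose a Fredholm $R_t$ with $\|R_tv-R_{t_0}v\|\le\epsilon\|R_tv\|$ on $V$.

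Since $R_tV$ has finite codimension, finitely many sets $z_i+R_tV+\epsilon B_Z$, with $z_i\in B_Z$, cover the unit ball $B_Z$. The elements of $R_tV$ used in this covering have norm at most $3^{1/r}$. So the sets $z_i+R_{t_0}V+4^{1/r}\epsilon B_Z$ also cover $B_Z$. For small $\epsilon$, Riesz's lemma shows that $Z/R_{t_0}V$ is finite-dimensional. Hence $R_{t_0}$ is Fredholm.

We may therefore assume (6.1).

**Step 1. Triangular operators.** Put $P_A=D_APD_A\equiv D_AP$. Call successive finite sets $G_1<G_2<\cdots$ *sparse* if $\|D_APD_{G_j}\|\le2^{-j}$ whenever $\min A\ge\min G_{j+1}$. Since $PD_{G_j}$ has finite rank, this holds when the gaps are large enough.

For a sparse sequence with union $G$, put
$$P'=P_G-\sum_jD_{G_{j+1}\cup G_{j+2}\cup\cdots}\,PD_{G_j}.$$
Then $P'\equiv D_GP$. As an operator on $Z_G$, $P'$ is *triangular*: it preserves every $E_j=Z_{G_1\cup\dots\cup G_j}$. Its diagonal blocks are the $P_{G_j}$.

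We use the following fact.

$(**)$ *Let $R$ be triangular and Fredholm of index zero on $Z_G$. For all sufficiently large $j$ and all sufficiently small scalars $\epsilon$, with thresholds independent of each other, the $j$th diagonal block of $R+\epsilon I$ is invertible.*

To see this, choose $F$ of finite rank with $R+F$ invertible. After a small perturbation, its range lies in some $E_J$. For small $\epsilon$, the operator $R+F+\epsilon I$ is injective, hence bijective on each $E_j$ with $j\ge J$. For $j>J$, the map it induces on $E_j/E_{j-1}$ is the block in question.

**Step 2. Counting eigenvalues.** Eigenvalues of matrices are taken in $\mathbb C$. We claim that there is $n_0$ with the following property. For all disjoint finite $A,B\subset(n_0,\infty)$ and all $t\in[0,1]$, the matrix
$$M(A,B,t)=P_A+P_B+t(D_APD_B+D_BPD_A)$$
on $Z_{A\cup B}$ has no eigenvalue with real part $1/2$.

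Otherwise choose counterexamples $M_j=M(A_j,B_j,t_j)$ with $G_j=A_j\cup B_j$ sparse. Put $A=\bigcup A_j$, $B=\bigcup B_j$, $D=\sum t_jD_{G_j}$, and
$$M=D_AP'D_A+D_BP'D_B+D(D_AP'D_B+D_BP'D_A).$$
This operator is triangular with blocks $M_j$. By (6.1), $M\equiv D_GP$, so $M^2-M\in\mathcal J$.

An eigenvalue $\frac12+iy_j$ of $M_j$ makes $M_j^2-M_j+\lambda_jI$ singular, where $\lambda_j=\frac14+y_j^2$. The $\lambda_j$ are bounded, so they have a cluster point $\lambda\ge1/4$. This contradicts $(**)$ for $R=M^2-M+\lambda I$, and proves the claim.

For finite $A\subset(n_0,\infty)$, let $\nu(A)$ count, with multiplicity, the eigenvalues of $P_A$ with real part greater than $1/2$. Continuity in $t$ shows that $\nu$ is additive on disjoint sets. Put $N_i=\{n>n_0:\nu(\{n\})=i\}$ for $i=0,1$. For finite $A\subset N_0$, all eigenvalues of $P_A$ on $Z_A$ have real part less than $1/2$. For finite $A\subset N_1$, all have real part greater than $1/2$.

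**Step 3. $P\equiv D_{N_1}$.** We first show that $D_{N_0}P\equiv0$. We may assume that $N_0$ is infinite. Cut it into successive finite pieces, so long that the even pieces and the odd pieces each form a sparse sequence. It suffices to prove $P'\equiv0$ for each of these two sequences.

On $Z_G$, put $S=I-2P'$. Then $S^2\equiv I$, and the eigenvalues of $S$ on each $E_j$ have positive real part. So, for $0\le t\le1$, the operator $T_t=(1-t)I+tS^2$ has no eigenvalue in $(-\infty,0]$ on any $E_j$. In particular it has dense range. Being Fredholm of index zero, it is invertible.

Consider the closed commutative unital algebra generated by $S$ and all the $T_t^{-1}$. Its elements preserve each $E_j$. It contains a continuous path $V_t$ with
$$V_0=I,\qquad V_t^2=T_t,\qquad V_t\equiv I.$$
Indeed, take a sufficiently fine partition $(t_i)$ of $[0,1]$. On $[t_i,t_{i+1}]$, define $V_t=V_{t_i}(T_{t_i}^{-1}T_t)^{1/2}$ by the binomial series.

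No $V_t$ has an eigenvalue on the imaginary axis on $E_j$. By continuity, the eigenvalues of $V_1$ on $E_j$ have positive real part. Since $S$ and $V_1$ commute, $S+V_1$ is invertible on $E_j$. Now $(S-V_1)(S+V_1)=0$ gives $S=V_1$ on every $E_j$, and hence on $Z_G$. Thus $S\equiv I$ and $P'\equiv0$.

The same argument for $I-P$ gives $D_{N_1}(I-P)\equiv0$. Therefore $P\equiv D_{N_1}$.

**Step 4. Correcting the index.** Let $A=N_1$. Then $PD_A+(I-P)D_{A^c}\equiv I$. Hence
$$P:Z_A\to X\qquad\text{and}\qquad I-P:Z_{A^c}\to Y$$
are Fredholm with opposite indices. If one has index $d>0$, move $d$ basis vectors from its domain to the other domain. Both indices are then zero, so finite-rank perturbations give $Z_A\simeq X$ and $Z_{A^c}\simeq Y$. ∎

### Proof of Corollary D

By Theorem C, uniqueness passes to the direct sum of two essentially incomparable spaces.

(a) Let $Y$ be $\ell_2$, $\ell_1$ or $c_0$. If every composition $Y\to X\to Y$ is compact, then $X$ and $Y$ are essentially incomparable. Otherwise $Y$ is complemented in $X$, because the identity of $Y$ factors through every non-compact operator on $Y$. In that case $X\oplus Y\simeq X$.

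(b) The space $X=H_p(\mathbb T^d)$ has a unique unconditional basis [W2]. Its normalized basis $(x_n)$ is strongly absolute [KLW]: for each $\epsilon>0$ there is $C_\epsilon$ with
$$\sum|a_n|\le C_\epsilon\sup|a_n|+\epsilon\Big\|\sum a_nx_n\Big\|.$$
Let $J:X\to\ell_1$ be the coefficient map. Since $Y$ is a Banach space, every operator $X\to Y$ factors through $J$. It therefore suffices to show that $JS$ is compact for every $S:Y\to X$.

If it is not, a gliding hump gives a bounded sequence $(y_j)$ in $Y$ such that $JSy_j$ is within $2^{-j}$ of a vector $b_j$, where the $b_j$ are disjoint and $\|b_j\|_1\ge c>0$. Apply the inequality to $S(y_1+\dots+y_m)$. We get
$$cm-1\le C'C_\epsilon+\epsilon C'm,$$
with $C'$ independent of $m$ and $\epsilon$. This fails for small $\epsilon$ and large $m$. ∎
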